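\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Problem}{Problem}
\DeclareMathOperator{\spr}{sp}

\title{A short proof that spanning trees can be globally balanced}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that if a graph has two edge-disjoint spanning trees, then it has two such trees whose degrees differ by at most $4$ at every vertex. We deduce that $k$ edge-disjoint spanning trees can always be chosen with degrees differing by at most $8\lceil\log k\rceil$. This yields H\"orsch's theorems, which have the bounds $5$ and $22\log k$, and for two trees it matches the bound of Illingworth, Powierski, Scott and Tamitegama. The proof for two trees is a single induction with three cases.
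\end{abstract}

\section{Introduction}

The subject of this article is how evenly the edges at each vertex of a graph can be shared among edge-disjoint spanning trees. Our notation is explained in Section \ref{prel}.

Nash-Williams \cite{nw} and Tutte \cite{t} determined which graphs have $k$ edge-disjoint spanning trees. Kriesell \cite{k} conjectured that, whenever such trees exist, they can be chosen so that their degrees at each vertex differ by at most a constant depending only on $k$. Edges outside the given trees may be discarded. It is therefore enough to consider {\it $k$-multiple trees}, the graphs whose edge set can be partitioned into $k$ spanning trees. Such a partition is a {\it spanning tree factorization}, and for $k=2$ we speak of a {\it double tree}.

H\"orsch \cite{h} proved the conjecture, with the bound $5$ for double trees and the bound $22\log k$ in general. Illingworth, Powierski, Scott and Tamitegama \cite{ipst} then lowered the bound for double trees to $4$. Both proofs for double trees exclude a series of configurations from a minimum counterexample and finish by discharging. Much of the work goes into the neighborhoods of the vertices whose degree is just large enough for them to be unbalanced.

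Our main contribution is a proof of the bound $4$ that needs no such analysis.

\begin{Theorem}\label{two}
Every double tree $G$ has a spanning tree factorization $(T_1,T_2)$ with $|d_{T_1}(v)-d_{T_2}(v)|\leq 4$ for all $v\in V(G)$.
\end{Theorem}

We remove vertices of degree $2$ and $3$ one at a time, using the reductions and edge exchanges of \cite{k,h,ipst}. What is new is the induction hypothesis, which has two ingredients.

First, only a prescribed set of {\it marked} edges is counted at each vertex. This lets us drop the constraint at a vertex once its degree is small, much as in the argument of Beck and Fiala \cite{bf}. A one-line count then supplies a vertex at which the induction can proceed.

Second, when two edges can always swap trees, we postpone the choice between the two possibilities and record it as an edge of an auxiliary graph. At the end, one balanced orientation of this graph makes all the choices. Such pairs of edges already occur in \cite{ipst}, at the vertices called poor there, and the merging of two vertices of degree $2$ in \cite{h} can be seen as a local form of the orientation step.
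\medskip

We also shorten the passage to arbitrary $k$.

\begin{Theorem}\label{general}
Every $k$-multiple tree $G$ has a spanning tree factorization in which any two trees $T,T'$ satisfy $|d_{T}(v)-d_{T'}(v)|\leq 8\lceil\log k\rceil$ for all $v\in V(G)$.
\end{Theorem}

Since $8\lceil \log k\rceil\leq 16\log k$ for every positive integer $k$, Theorems \ref{two} and \ref{general} imply both theorems of H\"orsch. The idea of repeatedly rebalancing pairs of trees comes from \cite{h}, where it is credited to Gon\c{c}alves and Esperet. We choose the pairs as in the dimension exchange method of load balancing \cite{c}, and we compare the process with exact averaging, as is standard in that area \cite{rsw}. An extremal choice then replaces the limit argument and the recursions on $k$ used in \cite{h}.
\medskip

Section \ref{prel} contains three elementary facts. Theorem \ref{two} is proved in Section \ref{sectwo} and Theorem \ref{general} in Section \ref{secgen}. Section \ref{conc} discusses what is left open.

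\section{Preliminaries}\label{prel}

Graphs are finite and may have parallel edges. Loops occur only in the auxiliary graph $F$. The set of edges of $G$ incident to $v$ is $\delta_G(v)$, and $d_G(v)$ is the degree of $v$. For an orientation $D$ of a graph, $\partial_D(v)$ is the out-degree of $v$ minus its in-degree, so a loop contributes $0$. Logarithms are to the base $2$.

A {\it tree coloring} of a double tree $G$ is a map $\chi:E(G)\to\{+1,-1\}$ each of whose color classes forms a spanning tree. We write $\chi(A)=\sum_{e\in A}\chi(e)$, so that $\chi(\delta_G(v))$ is the difference of the degrees of $v$ in the two trees. Note that $|E(G)|=2|V(G)|-2$, and that both colors appear at every vertex if $|V(G)|\geq2$. An edge of $\delta_G(x)$ is {\it alone at $x$} if no other edge of $\delta_G(x)$ has its color.

The following three facts are well known. We include their proofs.

\begin{Proposition}\label{swap}
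If $e$ is alone at $x$ in a tree coloring of $G$, then there is another edge $f\in\delta_G(x)$ such that swapping the colors of $e$ and $f$ gives a tree coloring.
\end{Proposition}
\begin{proof}
Let $T_1$ be the tree containing $e=xy$, let $T_2$ be the other tree, and let $f$ be the first edge of the path from $x$ to $y$ in $T_2$. Then $T_2+e-f$ is a tree. So is $T_1-e+f$, which arises from $T_1$ by reattaching the leaf $x$.
\end{proof}

\begin{Proposition}\label{reduce}
Fix a tree coloring of $G$ and a vertex $x$ of degree $2$ or $3$. If $d_G(x)=2$, let $G'=G-x$. If $d_G(x)=3$, let $xu,xw$ be the two edges at $x$ of equal color, and let $G'$ be $G-x$ with a new edge $h=uw$. Then $G'$ is a double tree. Moreover, for every tree coloring $\chi'$ of $G'$, there is a tree coloring of $G$ that agrees with $\chi'$ on $E(G-x)$ and, if $d_G(x)=3$, gives $xu$ and $xw$ the color $\chi'(h)$.
\end{Proposition}
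\begin{proof}
We have $u\neq w$, as a tree has no parallel edges. In each of the two given trees, delete $x$ if it is a leaf and suppress it otherwise. This gives a factorization of $G'$. Conversely, take any factorization of $G'$. If $d_G(x)=2$, attach $x$ as a leaf to each tree. If $d_G(x)=3$, subdivide $h$ by $x$ in the tree containing $h$, and use the third edge at $x$ to attach $x$ as a leaf to the other tree.
\end{proof}

\begin{Proposition}\label{euler}
Every graph $F$ has an orientation $D$ with $|\partial_D(v)|\leq1$ for all $v\in V(F)$.
\end{Proposition}
\begin{proof}
Join a new vertex to all vertices of odd degree, orient each component along an Euler tour, and delete the new vertex.
\end{proof}

\section{Balancing two trees}\label{sectwo}

A {\it marking} of a graph $G$ is a family of sets $A_v\subseteq\delta_G(v)$, one for each $v\in V(G)$. The edges of $A_v$ are said to be {\it marked at $v$}. An edge may be marked at both of its ends, at one, or at neither. In the next lemma, $*$ is an extra vertex at which nothing is required.

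\begin{Lemma}\label{key}
For every double tree $G$ and every marking $(A_v)_{v\in V(G)}$, there is a graph $F$ on $V(G)\cup\{*\}$ such that
\begin{itemize}
\item[(a)] every $v\in V(G)$ with $A_v=\emptyset$ is isolated in $F$, and
\item[(b)] for every orientation $D$ of $F$, some tree coloring $\chi$ of $G$ satisfies
\begin{equation}\label{goal}
|\chi(A_v)-\partial_D(v)|\leq3\quad\text{for all }v\in V(G).
\end{equation}
\end{itemize}
\end{Lemma}

\begin{proof}
We use induction on $|V(G)|+\sum_v|A_v|$. If $|V(G)|=1$, take $F$ without edges. Otherwise, let $m(v)=|A_v|$, and let $m'(v)$ be the number of edges of $\delta_G(v)$ that are marked at their other end. Since $\sum_v m(v)=\sum_v m'(v)$ and $\sum_v 3d_G(v)=6|E(G)|<12|V(G)|$, some vertex $x$ satisfies
\begin{equation}\label{light}
3d_G(x)-m(x)+m'(x)\leq 11.
\end{equation}

\noindent{\bf Case 1.} {\it $A_x\neq\emptyset$.}
\smallskip

As $m(x)\leq d_G(x)$, inequality \eqref{light} gives $d_G(x)\leq5$. Replace $A_x$ by $\emptyset$ and obtain $F$ by induction. Then (a) holds and $x$ is isolated in $F$. Given $D$, the induction provides a tree coloring $\chi$ that satisfies \eqref{goal} at all $v\neq x$. Since $\partial_D(x)=0$, we are done unless $|\chi(A_x)|\geq4$.

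In that event, $A_x$ contains four edges of one color. Hence $d_G(x)=5$, and the fifth edge $e$ is alone at $x$. Also $e\notin A_x$, for otherwise $|\chi(A_x)|=3$. So $m(x)=4$, and \eqref{light} forces $m'(x)=0$. By Proposition \ref{swap}, we may swap the colors of $e$ and some edge of $A_x$. This makes $|\chi(A_x)|=2$, and since $m'(x)=0$, it changes $\chi(A_v)$ for no other vertex $v$.
\medskip

From now on, let $A_x=\emptyset$. By \eqref{light}, either $d_G(x)=2$, or $d_G(x)=3$ and $m'(x)\leq2$. Thus $\delta_G(x)$ consists of two edges $e=xa$ and $f=xb$ and possibly a third edge $g$ that is marked at neither end. The neighbors of $x$ along these edges need not be distinct.
\medskip

\noindent{\bf Case 2.} {\it Some tree coloring gives $e$ and $f$ the same color.}
\smallskip

Then $d_G(x)=3$ and $a\neq b$. Applied to this coloring, Proposition \ref{reduce} gives the double tree $G'=G-x+h$ with $h=ab$. For $v\in V(G')$, obtain $A'_v$ from $A_v$ by replacing $e$ or $f$, if present, by $h$. Apply induction to $G'$ with this marking, and add $x$ to the resulting graph as an isolated vertex to get $F$. By Proposition \ref{reduce}, every tree coloring $\chi'$ of $G'$ yields a tree coloring $\chi$ of $G$ with $\chi(A_v)=\chi'(A'_v)$ for all $v\neq x$. At $x$, both terms in \eqref{goal} are zero. So (a) and (b) hold.
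\medskip

\noindent{\bf Case 3.} {\it Every tree coloring gives $e$ and $f$ different colors.}
\smallskip

We first show that the colors of $e$ and $f$ can be swapped in every tree coloring. As $d_G(x)\leq3$, one of $e$ and $f$ is alone at $x$, and Proposition \ref{swap} swaps it with another edge at $x$. This edge is not $g$, because that swap would leave $e$ and $f$ with the same color. So it is the other one of $e$ and $f$.

Obtain $G'$ by applying Proposition \ref{reduce} to $x$ and any tree coloring. Mark $G'$ by $A'_v=A_v\setminus\{e,f\}$, so that the new edge, if there is one, is unmarked. Let $F'$ be the graph given by induction. Put
\[
a^*=\begin{cases}a&\text{if }e\in A_a,\\ *&\text{otherwise,}\end{cases}
\qquad
b^*=\begin{cases}b&\text{if }f\in A_b,\\ *&\text{otherwise.}\end{cases}
\]
Form $F$ from $F'$ by adding the isolated vertex $x$ and a new edge $a^*b^*$, possibly a loop. Then (a) holds.

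Let $D$ be an orientation of $F$, let $D'$ be its restriction to $F'$, and let $\chi'$ be the tree coloring of $G'$ provided for $D'$. By Proposition \ref{reduce}, some tree coloring $\chi$ of $G$ agrees with $\chi'$ on $E(G-x)$. Swapping the colors of $e$ and $f$ if necessary, we may assume that $\chi(e)=+1=-\chi(f)$ if $D$ directs the new edge from $a^*$ to $b^*$, and that $\chi(e)=-1=-\chi(f)$ otherwise. For each $v\in V(G')$, the edges $e$ and $f$ now contribute to $\chi(A_v)$ exactly what the edge $a^*b^*$ contributes to $\partial_D(v)$. Hence
\[
|\chi(A_v)-\partial_D(v)|=|\chi'(A'_v)-\partial_{D'}(v)|\leq 3.
\]
At $x$, both terms in \eqref{goal} are again zero. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Apply Lemma \ref{key} with $A_v=\delta_G(v)$ for all $v$, and orient $F$ by Proposition \ref{euler}. The resulting tree coloring satisfies $|\chi(\delta_G(v))|\leq3+1$ for all $v\in V(G)$.
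\end{proof}

\section{Balancing any number of trees}\label{secgen}

For $k=1$ there is nothing to prove, so let $k\geq2$ and $t=\lceil\log k\rceil$. We index trees and coordinates by $0,\ldots,k-1$. The {\it spread} of a vector $z\in\mathbb{R}^k$ is $\spr(z)=\max_i z_i-\min_i z_i$.

For $r\in\{1,\ldots,t\}$, let $M_r$ consist of all pairs of indices whose binary expansions differ exactly in the digit of value $2^{r-1}$. The pairs in $M_r$ are disjoint. Let $P_r:\mathbb{R}^k\to\mathbb{R}^k$ replace the two coordinates of each of these pairs by their average and leave the unpaired coordinates unchanged. This map is linear and does not increase the maximum norm $\|\cdot\|_\infty$.

\begin{Lemma}\label{half}
Every $z\in\mathbb{R}^k$ satisfies $\spr(P_t\cdots P_1z)\leq\frac12\spr(z)$.
\end{Lemma}
\begin{proof}
Let $p=2^{t-1}$, so that $p<k\leq2p$, and let $y=P_{t-1}\cdots P_1z$. Averaging does not increase the spread, so $\spr(y)\leq\spr(z)$. The maps $P_1,\ldots,P_{t-1}$ successively equalize the first $p$ coordinates in consecutive blocks of sizes $2,4,\ldots,p$. Hence $y_0=\cdots=y_{p-1}$. The pairs in $M_t$ are $\{i-p,i\}$ for $p\leq i<k$. Therefore every coordinate of $P_ty$ equals $\frac12(y_0+y_i)$ for some $i$, where $i=0$ for an unpaired coordinate. So $\spr(P_ty)\leq\frac12\spr(y)$.
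\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Choose a spanning tree factorization $(T_0,\ldots,T_{k-1})$ of $G$ that minimizes
\[
\Delta=\max_{v\in V(G)}\spr\big(d_{T_0}(v),\ldots,d_{T_{k-1}}(v)\big).
\]
We modify it in $t$ rounds. In round $r$, for each $\{i,j\}\in M_r$, we replace the current $i$-th and $j$-th trees by the factorization of their union given by Theorem \ref{two}.

Fix a vertex $v$, and let $z^r$ be the vector of its degrees in the $k$ trees after $r$ rounds. Each replacement preserves the sum of the two degrees involved and leaves them at most $4$ apart. Hence $\|z^r-P_rz^{r-1}\|_\infty\leq2$. Since each $P_r$ is linear and does not increase the norm, induction on $r$ gives $\|z^r-P_r\cdots P_1z^0\|_\infty\leq2r$. By Lemma \ref{half},
\[
\spr(z^t)\leq\tfrac12\spr(z^0)+4t\leq\tfrac12\Delta+4t.
\]
This holds for every $v$, so the minimality of $\Delta$ gives $\Delta\leq\frac12\Delta+4t$, that is, $\Delta\leq8t$.
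\end{proof}

\section{Conclusion}\label{conc}

We have obtained both theorems of \cite{h}, with smaller constants, from one induction and one averaging argument. The constant $4$ in Theorem \ref{two} is that of \cite{ipst}, and our argument does not lower it. It is the sum of the $3$ in Lemma \ref{key} and the $1$ in Proposition \ref{euler}. The number $3$ is used only in Case 1, at a vertex of degree at most $5$. A positive answer to the following question would give the bound $3$ for double trees.

\begin{Problem}
Does Lemma \ref{key} remain true with $2$ in place of $3$?
\end{Problem}

The proof in Section \ref{secgen} turns any bound $c$ for double trees into the bound $2c\lceil\log k\rceil$ for $k$-multiple trees. The logarithm comes from the errors accumulated over the $\lceil\log k\rceil$ rounds. H\"orsch \cite{h} conjectured that a bound independent of $k$ holds, and our method does not settle this.

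\begin{thebibliography}{9}
\bibitem{bf} J. Beck, T. Fiala, ``Integer-making'' theorems, Discrete Applied Mathematics {\bf 3}, 1--8, 1981.
\bibitem{c} G. Cybenko, Dynamic load balancing for distributed memory multiprocessors, Journal of Parallel and Distributed Computing {\bf 7}, 279--301, 1989.
\bibitem{h} F. H\"orsch, Globally balancing spanning trees, European Journal of Combinatorics, 2023, \url{https://arxiv.org/abs/2110.13726}.
\bibitem{ipst} F. Illingworth, E. Powierski, A. Scott, Y. Tamitegama, Balancing connected colourings of graphs, Electronic Journal of Combinatorics {\bf 30(1)}, P1.54, 2023.
\bibitem{k} M. Kriesell, Balancing two spanning trees, Networks {\bf 57(4)}, 351--353, 2011.
\bibitem{nw} C. St. J. A. Nash-Williams, Edge-disjoint spanning trees of finite graphs, Journal of the London Mathematical Society {\bf 36}, 445--450, 1961.
\bibitem{rsw} Y. Rabani, A. Sinclair, R. Wanka, Local divergence of Markov chains and the analysis of iterative load-balancing schemes, Proceedings of the 39th IEEE Symposium on Foundations of Computer Science, 694--703, 1998.
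\bibitem{t} W. T. Tutte, On the problem of decomposing a graph into $n$ connected factors, Journal of the London Mathematical Society {\bf 36}, 221--230, 1961.
\end{thebibliography}
\end{document}
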